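\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1.03in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Sph}{\mathbb S}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[The Busemann--Petty problem for dilates]
{The Busemann--Petty problem for dilates:\\ Milman's question for all even log-concave measures}
\author{Claude}
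\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 52A20, 52A40; Secondary: 44A12}
\keywords{Busemann--Petty problem, Gaussian measure, log-concave measures,
dilates, central sections, support separation}

\begin{document}

\begin{abstract}
Let $\mu$ be an even log-concave probability measure on $\R^n$, and let $K,L$ be
origin-symmetric convex bodies such that
\[
 \mu(rK\cap\xi^\perp)\leq\mu(rL\cap\xi^\perp)
 \qquad\text{for all }r>0\text{ and }\xi\in\Sph^{n-1}.
\]
V.~Milman asked whether, for the Gaussian measure, this implies
$\mu(K)\leq\mu(L)$. The answer was known to be affirmative for $n\leq4$ and
negative for $n\geq7$. We prove that it is negative for $n=5,6$, and we decide
the question for every $\mu$. For $n\geq5$ the implication holds only when its
hypothesis already forces $K\subset L$, and we characterize these measures by
their level sets. The same holds for sections of any dimension $m\geq4$.
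We begin with a short argument for the Gaussian case. It shows that for
$n\geq5$ every smooth, positively curved symmetric body, including the ball,
is the body with larger sections in some Busemann--Petty counterexample. The
general case uses a two-layer form of the support separation and gluing of
Koldobsky and Zvavitch.
\end{abstract}

\maketitle

\section{Introduction and main results}
\label{sec:intro}

All convex bodies in this paper are compact, have nonempty interior, and are
symmetric about the origin. The norm with unit ball $K$ is $\norm{\cdot}_K$,
and $\rho_K=1/\norm{\cdot}_K$ is the radial function of $K$ on the unit sphere
$\Sph^{n-1}=\partial B_2^n$. A body is of class $C^2_+$ if its boundary is
$C^2$ and has positive Gaussian curvature. We use $\abs{\cdot}$ for the
Euclidean norm and for volume of the appropriate dimension. Integrals over
spheres are taken with respect to surface measure. The set of $m$-dimensional
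linear subspaces of $\R^n$ is $G_{n,m}$, and $k=n-m$ is always the
codimension. Positive constants $c,C$ may depend on $n$, $m$, and on bodies
and measures already fixed, but not on the parameters $\delta,\eta,T,r,s$ or
on the subspace $H$.

By a \emph{log-concave measure} we mean a probability measure $\mu$ on $\R^n$
with density
\[
 f=f(0)e^{-V},
\]
where $V:\R^n\to[0,\infty]$ is even, convex and lower semicontinuous, and
$V(0)=0$. The density is continuous near the origin, and the level sets
$W_s=\{V\leq s\}$, $s>0$, are convex bodies. For a subset $A$ of
$H\in G_{n,m}$, we write $\mu(A)$ for the integral of $f$ over $A$ with
respect to Lebesgue measure on $H$.

Busemann and Petty \cite{BP56} asked whether a convex body with smaller
central hyperplane sections must have smaller volume. This is true exactly
when $n\leq4$; see \cite{Ga94b,Zh99,GKS99}. Zvavitch proved that the same
threshold applies to the Gaussian measure \cite{Zv04}, and then to every
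measure with an even, continuous, positive density \cite{Zv05}.

Volume is homogeneous, so a comparison of the sections of two bodies passes
to all their dilates. For other measures the dilates carry more information,
which suggests the following stronger hypothesis.

\begin{definition}\label{def:order}
Fix a log-concave measure $\mu$ and $1\leq m\leq n-1$. For convex bodies
$K,L\subset\R^n$ we write $K\preceq L$ if
\[
 \mu(rK\cap H)\leq\mu(rL\cap H)
 \qquad\text{for all }r>0\text{ and all }H\in G_{n,m}.
\]
\end{definition}

V.~Milman asked whether $K\preceq L$ implies $\mu(K)\leq\mu(L)$ when $\mu$ is
the standard Gaussian measure and $m=n-1$; see \cite{Zv08,LZ24}. For $n\leq4$
it does, by \cite{Zv04}. Zvavitch \cite{Zv08} showed that it does not for
$n\geq7$, which left the dimensions five and six open. Lafi and Zvavitch
\cite{LZ24} extended the study to log-concave measures whose density is a
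function of a norm.

The restriction $n\geq7$ has a simple origin. A counterexample for volume
gives one for dilates if the body with larger sections is a level set of the
density and all level sets are homothetic. For $n\geq5$ this produces
counterexamples for measures chosen to fit the bodies; compare \cite{LZ24}.
For the Gaussian measure it requires a comparison with the Euclidean ball.
Such comparisons were found by Larman and Rogers \cite{LR75} for $n\geq12$, by
Ball \cite{Ba88} for $n\geq10$, and by Giannopoulos \cite{Gi90} and Bourgain
\cite{Bo91} for $n\geq7$. The examples of Papadimitrakis \cite{Pa92} and
Gardner \cite{Ga94a} in lower dimensions do not involve the ball.

We answer the question for every log-concave measure. The answer depends on
the following property of the level sets.

\begin{definition}\label{def:needle}
A vector $e\in\Sph^{n-1}$ is a \emph{needle direction} for $\mu$ and $m$ if
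there are $s_j\to\infty$, $H_j\in G_{n,m}$ and $R_j>0$ such that the sets
$R_j^{-1}(W_{s_j}\cap H_j)$ converge to the segment $[-e,e]$ in the Hausdorff
metric.
\end{definition}

\begin{theorem}\label{thm:main}
Let $4\leq m\leq n-1$, and let $\mu$ be a log-concave measure on $\R^n$. The
following are equivalent.
\begin{enumerate}
\item[(i)] For all convex bodies, $K\preceq L$ implies $\mu(K)\leq\mu(L)$.
\item[(ii)] For all convex bodies, $K\preceq L$ implies $K\subset L$.
\item[(iii)] Every unit vector is a needle direction.
\end{enumerate}
These conditions fail if the density of $\mu$ is a function of a norm, or has
compact support, or is invariant under sign changes of the coordinates. On the
other hand, for every $n$ and $m$ as above there is a log-concave measure for
which they hold.
\end{theorem}

In particular, (i) fails for all rotation-invariant log-concave measures and
for all log-concave product measures. The Gaussian case has a shorter proof,
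which we give first. It rests on a statement about volume alone.

\begin{theorem}[The one-layer counterexample]\label{thm:one-layer}
Let $4\leq m\leq n-1$, and let $L\subset\R^n$ be any convex body of class
$C^2_+$. There are convex bodies $K$, with $\rho_K$ arbitrarily close to
$\rho_L$ in $C^2(\Sph^{n-1})$, such that
\[
 \abs{K\cap H}<\abs{L\cap H}\quad\text{for all }H\in G_{n,m},
 \qquad\text{and}\qquad \abs K>\abs L.
\]
\end{theorem}

\begin{corollary}\label{cor:Gauss}
Milman's question for the Gaussian measure has an affirmative answer if and
only if $n\leq4$. For every $n\geq5$ there is a counterexample in which $L$ is
a Euclidean ball.
\end{corollary}

For hyperplanes, Lutwak \cite{Lu88} obtained a body $K$ with smaller sections
and larger volume whenever $L$ is sufficiently smooth, positively curved, and
not an intersection body; see \cite{Zh96,BZ99} for sections of lower
dimension. Theorem~\ref{thm:one-layer} shows that the last assumption can be
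dropped. Its gain in volume comes from the second variation, whereas Lutwak's
comes from the first. For $L=B_2^n$ and $m=n-1$ it extends the results of
Giannopoulos and Bourgain to $n=5,6$. We know of no earlier comparison with
the ball in these dimensions.

The method for Theorem~\ref{thm:main} is taken from the recent work of
Koldobsky and Zvavitch \cite{KZ26} on the isomorphic Busemann--Petty problem
for arbitrary measures. They use an outer density $p$, made of translated
bumps as in \cite{KK18}, and an inner density $h$ with disjoint support. They
glue the two with a coefficient for which $h$ dominates on every central
section while $p$ dominates in total mass.

In our problem the measure is prescribed, so $p$ and $h$ will determine the
shapes of $K\setminus L$ and $L\setminus K$. Separating their supports then
serves a new purpose. If the dilated density is larger on the inner set than
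on the outer one, a single comparison of volumes of sections controls that
dilate. We call such a pair of an inner and an outer set a \emph{layer}.

The construction in \cite{KZ26} needs a large dimension. To reach $n=5$ we
replace it with an explicit configuration of two layers, ordered along one
axis; see Figure~\ref{fig:layers}. The outer layer gains volume of order
$\varepsilon$. The inner layer restores the section inequalities at a cost of
order $\varepsilon^2$. We then stretch both bodies along a direction which is
not a needle direction. After stretching, the gluing argument handles small
dilates, and the decay of the density handles all the others.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=2.2]
 \draw[->,black!40] (-1.3,0)--(1.5,0) node[right,black] {$x_1$};
 \draw[->,black!40] (0,-1.1)--(0,1.15) node[above,black] {$x_2$};
 \draw[thick] (1,0)--(0,1)--(-1,0)--(0,-1)--cycle;
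 \fill[blue!70!black] (0,0) circle (0.04);
 \foreach \x in {1,-1}{
   \fill[red!75!black] (\x,0) circle (0.04);
   \foreach \y in {1,-1}{
     \draw[red!75!black,line width=3pt] (0.25*\x,0.25*\y)--(0.5*\x,0.5*\y);
     \fill[blue!70!black] (0.8*\x,0.2*\y) circle (0.04);
   }
 }
 \node[blue!70!black] at (0.15,0.08) {$h_1$};
 \node[red!75!black] at (0.26,0.46) {$p_1$};
 \node[blue!70!black] at (0.92,0.32) {$h_2$};
 \node[red!75!black] at (1.14,-0.12) {$p_2$};
\end{tikzpicture}
\caption{The supports of the four densities, moved radially to the boundary of
$\{\abs{x_1}+\abs{x_2}\leq1\}\times B_2^{n-2}$ and projected to the
$(x_1,x_2)$-plane. As $\abs{x_1}$ grows, they appear in the order
$h_1,p_1,h_2,p_2$.}
\label{fig:layers}
\end{figure}

\noindent\textbf{Organization of the paper.}
Section~\ref{sec:one-layer} constructs the perturbation for
Theorem~\ref{thm:one-layer}, and Section~\ref{sec:common} contains the tools
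shared by both proofs. The Gaussian case is settled in
Section~\ref{sec:first}. Sections~\ref{sec:two-layer} and~\ref{sec:needles}
treat the two-layer construction and needle directions, and
Section~\ref{sec:second} combines them to prove Theorem~\ref{thm:main}.
Except in Remark~\ref{rem:low}, we assume from now on that $4\leq m\leq n-1$.

\section{The one-layer construction}
\label{sec:one-layer}

We need a function on the sphere whose integrals over sections are positive,
but which is almost orthogonal to every fixed smooth function. Set
\[
 U(t)=\operatorname{Re}\frac1{(1+it)^4}=\frac{1-6t^2+t^4}{(1+t^2)^4},
 \qquad
 u_\delta(\theta)=U\!\left(\frac{\theta_1}{\delta}\right),
\]
where $\theta\in\Sph^{n-1}$ and $0<\delta\leq1$. The function $u_\delta$ is
even. Since $U,U',U''$ are bounded and $U(0)=1$,
\begin{equation}\label{eq:u-size}
 \norm{\delta^2u_\delta}_{C^2(\Sph^{n-1})}\leq C,
 \qquad
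 \int_{\Sph^{n-1}}u_\delta^2\geq c\delta.
\end{equation}

\begin{lemma}[Positive sections]\label{lem:positive}
For every $H\in G_{n,m}$ we have $\int_{\Sph^{n-1}\cap H}u_\delta>0$.
\end{lemma}

\begin{proof}
The mean over $\Sph^{n-1}\cap H$ is an average of means over the unit spheres
of four-dimensional subspaces of $H$. We may therefore assume that $m=4$. The
computation below is the classical plane-wave expansion of the Poisson kernel
of $\R^4$.

A coordinate of a uniform point of $\Sph^3$ has density
$\frac2\pi\sqrt{1-t^2}$. Hence the mean in question is
$\frac2\pi\int_{-1}^1U(bt)\sqrt{1-t^2}\,dt$, where $\delta b$ is the length of
the orthogonal projection of $e_1$ onto $H$. If $b=0$, it equals $1$. For
$b,z>0$ we have the elementary integral
\[
 \frac2\pi\int_{-1}^1\frac{\sqrt{1-t^2}}{z+ibt}\,dt
 =\frac2\pi\int_{-1}^1\frac{z\sqrt{1-t^2}}{z^2+b^2t^2}\,dt
 =\frac{2\bigl(\sqrt{z^2+b^2}-z\bigr)}{b^2}.
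\]
Differentiating three times in $z$ gives
\[
 \frac2\pi\int_{-1}^1\frac{\sqrt{1-t^2}}{(z+ibt)^4}\,dt
 =\frac{z}{(z^2+b^2)^{5/2}}.
\]
At $z=1$ this shows that the mean equals $(1+b^2)^{-5/2}>0$.
\end{proof}

\begin{lemma}[Cancellation]\label{lem:cancellation}
If $w\in C^2(\Sph^{n-1})$, then $\int_{\Sph^{n-1}}wu_\delta=o(\delta^3)$ as
$\delta\to0$.
\end{lemma}

\begin{proof}
For $j=0,1,2$, the function $t^j(1+it)^{-4}$ is holomorphic in the closed
lower half-plane and is $O(\abs t^{-2})$ at infinity. Thus $t^jU(t)$ is
integrable and, by Cauchy's theorem,
\begin{equation}\label{eq:moments}
 \int_\R t^jU(t)\,dt=0,\qquad j=0,1,2.
\end{equation}
The integral in the lemma equals $\int_\R F(t)U(t/\delta)\,dt$, where
\[
 F(t)=(1-t^2)^{(n-3)/2}\int_{\Sph^{n-2}}w\bigl(t,\sqrt{1-t^2}\,v\bigr)\,dv
 \quad\text{for }\abs t<1,
\]
and $F=0$ elsewhere. This function is bounded, and it is $C^2$ near zero.
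Therefore
\[
 F(t)=F(0)+F'(0)t+\tfrac12F''(0)t^2+t^2E(t),
\]
where $E$ is bounded on $\R$ and $E(t)\to0$ as $t\to0$. By
\eqref{eq:moments}, the integral equals
$\delta^3\int_\R E(\delta t)\,t^2U(t)\,dt$. Dominated convergence finishes the
proof.
\end{proof}

\section{The common perturbation and gluing principles}
\label{sec:common}

The first lemma is the standard radial perturbation from \cite{Lu88}. We keep
a two-sided bound on the quadratic term, since each side will be used once.

\begin{lemma}[Radial perturbations]\label{lem:perturbation}
Let $M$ be a convex body of class $C^2_+$. If $u$ is an even function with
sufficiently small norm in $C^2(\Sph^{n-1})$, then the formula
$\rho_{M[u]}^m=\rho_M^m+u$ defines a convex body $M[u]$. For all
$H\in G_{n,m}$,
\begin{equation}\label{eq:pert-section}
 \abs{M[u]\cap H}=\abs{M\cap H}+\frac1m\int_{\Sph^{n-1}\cap H}u,
\end{equation}
and, with constants independent of $u$,
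\begin{equation}\label{eq:pert-volume}
 c\int_{\Sph^{n-1}}u^2
 \leq\abs{M[u]}-\abs M-\frac1m\int_{\Sph^{n-1}}\rho_M^ku
 \leq C\int_{\Sph^{n-1}}u^2.
\end{equation}
\end{lemma}

\begin{proof}
A positive even function $N\in C^2(\Sph^{n-1})$ is the restriction of the norm
of a $C^2_+$ body exactly when $\nabla^2N+N\,\mathrm{Id}$ is positive
definite, where $\nabla^2$ is the spherical Hessian. This condition is open in
$C^2$, so it holds for $N=(\rho_M^m+u)^{-1/m}$. Polar coordinates give
\eqref{eq:pert-section} and
$\abs{M[u]}=\frac1n\int(\rho_M^m+u)^{n/m}$. On a compact subinterval of
$(0,\infty)$, the second derivative of $t^{n/m}$ lies between two positive
constants. Taylor's formula now gives \eqref{eq:pert-volume}.
\end{proof}

The next statement passes from volumes of sections to weighted integrals. The
case $N=\lambda=1$ is the level-set comparison behind the known
counterexamples for dilates.

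\begin{proposition}[Gluing of layers]\label{prop:gluing}
Let $K,L$ be convex bodies, and let
\[
 K\setminus L=P_1\cup\dots\cup P_N,\qquad
 L\setminus K=Q_1\cup\dots\cup Q_N
\]
be Borel partitions. Let $H\in G_{n,m}$, let $\lambda\geq1$, and let $w$ be a
bounded nonnegative Borel function. Assume that
\begin{align*}
 \lambda\sum_{i\leq j}\abs{P_i\cap H}&\leq\sum_{i\leq j}\abs{Q_i\cap H}
 &&\text{for }j=1,\dots,N,\\
 w(x')&\leq\lambda w(x)
 &&\text{for }x\in Q_i,\ x'\in P_j,\ i\leq j.
\end{align*}
Then $\int_{K\cap H}w\leq\int_{L\cap H}w$.
\end{proposition}

\begin{proof}
Let $w_i$ be the supremum of $w$ on $P_i\cup\dots\cup P_N$, taken to be zero
if this set is empty. Then $w_1\geq\dots\geq w_N\geq w_{N+1}=0$. We have
$w\leq w_i$ on $P_i$ and $w\geq w_i/\lambda$ on $Q_i$. Put
$a_i=\lambda^{-1}\abs{Q_i\cap H}-\abs{P_i\cap H}$. Summation by parts yields
\[
 \int_{L\cap H}w-\int_{K\cap H}w
 \geq\sum_{i=1}^Nw_ia_i
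 =\sum_{j=1}^N(w_j-w_{j+1})\sum_{i\leq j}a_i\geq0.\qedhere
\]
\end{proof}

\begin{lemma}[Reduction to volume]\label{lem:shrinking}
If $K\preceq L$ and $\abs K>\abs L$, then $tK\preceq tL$ and
$\mu(tK)>\mu(tL)$ for all sufficiently small $t>0$.
\end{lemma}

\begin{proof}
The relation $\preceq$ is invariant under common dilations. Since $f$ is
continuous at the origin, $t^{-n}(\mu(tK)-\mu(tL))$ tends to
$f(0)(\abs K-\abs L)>0$ as $t\to0$.
\end{proof}

\section{First application: the Gaussian measure}
\label{sec:first}

\begin{proof}[Proof of Theorem~\ref{thm:one-layer}]
Fix a small $a>0$ and put $K=L[-a\delta^2u_\delta]$. By \eqref{eq:u-size} and
Lemma~\ref{lem:perturbation}, this is a convex body for every
$\delta\in(0,1]$, and $\norm{\rho_K-\rho_L}_{C^2}\leq Ca$.
Lemma~\ref{lem:positive} and \eqref{eq:pert-section} give the strict
inequalities for sections. By \eqref{eq:pert-volume}, \eqref{eq:u-size} and
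Lemma~\ref{lem:cancellation} with $w=\rho_L^k$,
\[
 \abs K-\abs L
 \geq ca^2\delta^4\int_{\Sph^{n-1}}u_\delta^2
      -\frac{a\delta^2}m\int_{\Sph^{n-1}}\rho_L^ku_\delta
 \geq ca^2\delta^5-o(\delta^5).
\]
This is positive when $\delta$ is small enough.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Gauss}]
The affirmative part is in \cite{Zv04}. For $n\geq5$, apply
Theorem~\ref{thm:one-layer} with $m=n-1$ and $L=B_2^n$. For each $r>0$, the
weight $w(x)=e^{-r^2\abs x^2/2}$ is at least $e^{-r^2/2}$ on $L\setminus K$
and at most $e^{-r^2/2}$ on $K\setminus L$. Proposition~\ref{prop:gluing} with
$N=\lambda=1$ therefore gives $K\preceq L$. Now apply
Lemma~\ref{lem:shrinking}.
\end{proof}

\section{The two-layer construction and support separation}
\label{sec:two-layer}

The preceding proof uses the fact that all level sets of the density are
dilates of one smooth body. We now build bodies whose shape is independent of
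the measure.

Write the points of $\R^n$ as $x=(z,y)$, where $z=(x_1,x_2)\in\R^2$ and
$y\in\R^{n-2}$. Let $Y$ be a random vector in $\R^{n-2}$ with a smooth radial
density $g$ supported in $\{1\leq\abs y\leq2\}$. Let $\psi$ be the density of
its first $k$ coordinates. Then $\psi$ is smooth and radial, and $\psi(t)=0$
for $\abs t\geq2$. Moreover,
\begin{equation}\label{eq:psi-max}
 \psi(t)\leq\psi(0)\qquad\text{for all }t\in\R^k.
\end{equation}
Indeed, the $k$-dimensional marginal of the uniform measure on a sphere of
radius $R$ in $\R^{n-2}$ has density proportional to
$(R^2-\abs t^2)^{(m-4)/2}$ on $\{\abs t<R\}$. This is the point at which the
construction needs $m\geq4$.

\begin{lemma}[An inequality for the marginal]\label{lem:marginal}
There is $A>0$ such that, for all $\varepsilon>0$ and $\alpha,\beta\in\R^k$,
\[
 \psi\Bigl(\frac{\alpha+\beta}2\Bigr)+\psi\Bigl(\frac{\alpha-\beta}2\Bigr)
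 +\psi(2\alpha)
 \leq(2+A\varepsilon^2)\psi(0)
 +\frac{\psi(2\alpha+\varepsilon\beta)+\psi(2\alpha-\varepsilon\beta)}2.
\]
\end{lemma}

\begin{proof}
If $\abs\beta\geq4$, one of the first two terms vanishes, so the left-hand
side is at most $2\psi(0)$ by \eqref{eq:psi-max}. If $\abs\beta\leq4$,
Taylor's formula shows that $\psi(2\alpha)$ exceeds the last term on the right
by at most $8\varepsilon^2\sup\norm{\nabla^2\psi}$. We bound the first two
terms by \eqref{eq:psi-max} and take $A=8\sup\norm{\nabla^2\psi}/\psi(0)$.
\end{proof}

Our bumps are translates of the law of $(0,Y)$. We make them smooth by
averaging over small shears, since shears map linear subspaces to linear
subspaces. Let $\Xi$ be a random $2\times(n-2)$ matrix, independent of $Y$,
whose density is smooth, depends only on the Hilbert--Schmidt norm, and is
supported in the unit ball of that norm. For a unit vector $v$, the density
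$\omega$ of $\Xi v$ is smooth, is supported in $B_2^2$, and does not depend on
$v$. For $a\in\R^2$ and $0<\eta\leq1$, the vector
\[
 X_a=(a+\eta\,\Xi Y,\;Y)
\]
has the smooth density
\begin{equation}\label{eq:bump}
 (z,y)\longmapsto
 \frac{g(y)}{\eta^2\abs y^2}\,\omega\!\left(\frac{z-a}{\eta\abs y}\right),
\end{equation}
supported in $\{\abs{z-a}\leq2\eta,\ 1\leq\abs y\leq2\}$. Let $q_a$ be the
even part of this density.

\begin{lemma}[Sections of the bumps]\label{lem:bump-sections}
For every $H\in G_{n,m}$ and every $\eta$ there are an integrable random
variable $J>0$ and random vectors $\alpha,\beta\in\R^k$ such that
\[
 \int_Hq_a=\E\bigl[J\,\psi(a_1\alpha+a_2\beta)\bigr]
 \qquad\text{for all }a\in\R^2.
\]
\end{lemma}

\begin{proof}
Let $\Pi:\R^n\to\R^k$ have kernel $H$ and orthonormal rows. Integrating
\eqref{eq:bump} over the fibers of $\Pi$, we see that $\Pi X_a$ has a
continuous density $F_a$ with $F_a(0)=\int_Hq_a$.

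Write $\Pi X_a=\Pi(a,0)+ZY$, where $Zy=\Pi(\eta\Xi y,y)$. The map $Z$ has rank
$k$ exactly when $H$ and the graph of $\eta\Xi$ together span $\R^n$. A
generic $(n-2)$-dimensional subspace is a graph with this property. Thus
$\det(ZZ^*)$ is a nonzero polynomial in the entries of $\Xi$, and
$S=(ZZ^*)^{1/2}$ is invertible almost surely. The matrix $S^{-1}Z$ has
orthonormal rows, so conditionally on $\Xi$ the vector $S^{-1}ZY$ has density
$\psi$. With $J=1/\det S$ we obtain
\begin{equation}\label{eq:conditional}
 F_a(t)=\E\Bigl[J\,\psi\bigl(S^{-1}(t-\Pi(a,0))\bigr)\Bigr]
\end{equation}
for almost every $t\in\R^k$.

Take $a=0$ and let $t\to0$ through points where \eqref{eq:conditional} holds.
Fatou's lemma gives $\psi(0)\,\E J\leq F_0(0)<\infty$. By dominated
convergence, the right-hand side of \eqref{eq:conditional} is then continuous
in $t$ for every $a$, so the identity holds at $t=0$. Since $\psi$ is even,
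the lemma follows with $\alpha=S^{-1}\Pi e_1$ and $\beta=S^{-1}\Pi e_2$.
\end{proof}

We next turn the bumps into bodies, by perturbing a smooth approximation of
the product of a square and a ball. Products of this kind are a classical
source of bodies which are not intersection bodies; see
\cite{Pa92,Ga94a,Ko98}. What we need in addition is control of the position of
the two differences. We write $\hat x=x-x_1e_1$.

\begin{proposition}[The support-separated pair]\label{prop:pair}
There are constants $\lambda>1$, $\gamma\in(0,1)$ and $C_0$, depending only on
$n$ and $m$, with the following property. For every sufficiently large $T$
there are convex bodies $K,L\subset\R^n$ with $\abs K>\abs L$, and Borel
partitions $K\setminus L=P_1\cup P_2$ and $L\setminus K=Q_1\cup Q_2$, such
that:
\begin{enumerate}
\item[(a)] for all $H\in G_{n,m}$ and $j=1,2$,
\[
 \lambda\sum_{i\leq j}\abs{P_i\cap H}\leq\sum_{i\leq j}\abs{Q_i\cap H};
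\]
\item[(b)] $\abs{x_1}\leq(1-\gamma)\abs{x_1'}$ whenever $x\in Q_i$,
$x'\in P_j$ and $i\leq j$;
\item[(c)] $\abs{\hat x}\leq C_0$ and $\abs{x_1}\leq C_0T$ on $K\cup L$, and
$\abs{x_1}\geq T/C_0$ on $K\setminus L$;
\item[(d)] for every unit vector $v\perp e_1$, the set $Q_1$ contains a
Euclidean ball of radius $T^{-6}$ centered on the line $\R v$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\eta=1/T$. For parameters $\varepsilon\in(0,1)$ and $\lambda>1$, define
\begin{align*}
 h_1&=\lambda(2+A\varepsilon^2)\,q_{(0,0)},
 &p_1&=q_{(1/2,1/2)}+q_{(1/2,-1/2)},\\
 h_2&=\frac\lambda2\bigl(q_{(2,\varepsilon)}+q_{(2,-\varepsilon)}\bigr),
 &p_2&=q_{(2,0)}.
\end{align*}
Combining Lemma~\ref{lem:bump-sections} with \eqref{eq:psi-max} and with
Lemma~\ref{lem:marginal}, we get, for every $H\in G_{n,m}$,
\begin{equation}\label{eq:density-sections}
 \lambda\int_Hp_1\leq\int_Hh_1,
 \qquad
 \lambda\int_H(p_1+p_2)\leq\int_H(h_1+h_2).
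\end{equation}

\smallskip
\noindent\emph{Step 1: the choice of $\varepsilon$, $\lambda$ and the base body.}
For a convex body $M$, put
\[
 \Delta(M)=\lim_{\eta\to0}\int_{\R^n}\norm x_M^{-k}(p_1+p_2-h_1-h_2)(x)\,dx.
\]
The contribution of $q_a$ to this limit is $\E\norm{(a,Y)}_M^{-k}$, so
$\Delta$ is continuous in $M$. Consider first the body $M_0$ with norm
\[
 \norm x_{M_0}=\max\{\abs{x_1}+\abs{x_2},\ \abs y\}.
\]
Let $I=\E\abs Y^{-k}\leq1$. Since $1\leq\abs Y\leq2$,
\[
 \Delta(M_0)=2I+2^{-k}
 -\lambda\bigl[(2+A\varepsilon^2)I+(2+\varepsilon)^{-k}\bigr].
\]
Fix $\varepsilon$ so small that $A\varepsilon^2<2^{-k}-(2+\varepsilon)^{-k}$.
Then fix $\lambda>1$ so close to $1$ that $\Delta(M_0)>0$.

As $\eta\to0$, the support of $q_a$ shrinks into
$\{\pm a\}\times\{1\leq\abs y\leq2\}$. On these limiting sets for
$h_1,p_1,h_2,p_2$, the function $\abs{x_1}/\norm x_{M_0}$ has the respective
ranges
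\[
 \{0\},\qquad\Bigl[\frac14,\frac12\Bigr],\qquad
 \Bigl\{\frac2{2+\varepsilon}\Bigr\},\qquad\{1\}.
\]
They are disjoint and are listed in increasing order. Choose disjoint compact
intervals $I_1<I_2<I_3<I_4$ containing them in their interiors. Bodies of
class $C^2_+$ are dense \cite[Section~3.4]{Sc14}. We may therefore fix such a
body $M$, with $\Delta(M)>0$, for which the four ranges of
$\abs{x_1}/\norm x_M$ still lie in the interiors of $I_1,\dots,I_4$.

\smallskip
\noindent\emph{Step 2: the perturbed bodies.}
For each of the four functions $q=h_1,p_1,h_2,p_2$, set
\[
 \tilde q(\theta)=m\int_0^\infty t^{m-1}q(t\theta)\,dt,
 \qquad\theta\in\Sph^{n-1}.
\]
By \eqref{eq:bump}, $\norm{\tilde q}_\infty\leq C\eta^{-2}$ and
$\norm{\tilde q}_{C^2}\leq C\eta^{-4}$. In polar coordinates,
\begin{equation}\label{eq:polar}
 \frac1m\int_{\Sph^{n-1}\cap H}\tilde q=\int_Hq,
 \qquad
 \frac1m\int_{\Sph^{n-1}}\rho_M^k\,\tilde q
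 =\int_{\R^n}\norm x_M^{-k}q(x)\,dx.
\end{equation}
To obtain (d) we add a thin equatorial band. Let $\chi:\R\to[0,1]$ be smooth
and even, equal to $1$ on $[-1,1]$, and supported in $[-2,2]$. Put
$b(\theta)=\chi(\theta_1/\eta)$ and
\[
 K'=M\bigl[\eta^5(\tilde p_1+\tilde p_2)\bigr],
 \qquad
 L'=M\bigl[\eta^5(b+\tilde h_1+\tilde h_2)\bigr].
\]
Both perturbations are $O(\eta)$ in $C^2$ and $O(\eta^3)$ uniformly. By
Lemma~\ref{lem:perturbation}, $K'$ and $L'$ are convex for small $\eta$. Since
$\int b=O(\eta)$, formulas \eqref{eq:pert-volume} and \eqref{eq:polar} give
\[
 \abs{K'}-\abs{L'}=\eta^5\bigl(\Delta(M)+o(1)\bigr)>0.
\]

The function $\abs{x_1}/\norm x_M$ is constant on rays. By Step~1, the
nonnegative functions $b+\tilde h_1$, $\tilde p_1$, $\tilde h_2$, $\tilde p_2$
thus have disjoint supports for small $\eta$. Hence $K'\cap L'=M$. Let
$Q_1',P_1',Q_2',P_2'$ be the parts of $(K'\cup L')\setminus M$ lying over
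these four supports, in that order. Then $K'\setminus L'=P_1'\cup P_2'$ and
$L'\setminus K'=Q_1'\cup Q_2'$. By \eqref{eq:polar},
\[
 \abs{P_i'\cap H}=\eta^5\int_Hp_i,
 \qquad
 \abs{Q_i'\cap H}\geq\eta^5\int_Hh_i.
\]
So \eqref{eq:density-sections} gives (a) for the primed sets. On all four sets
$\norm x_M=1+O(\eta^3)$. Consequently, for small $\eta$, the values of
$\abs{x_1}$ on $Q_1',P_1',Q_2',P_2'$ lie in $I_1,I_2,I_3,I_4$, respectively.
This gives (b) for the primed sets, with $\gamma$ independent of $\eta$. It
also shows that $\abs{x_1}\geq\min I_2>0$ on $K'\setminus L'$.

Where $\abs{\theta_1}\leq\eta$, we have
$\rho_{L'}(\theta)\geq\rho_M(\theta)+2c\eta^5$. Let $v\perp e_1$ be a unit
vector. Every point within distance $\eta^6$ of $(\rho_M(v)+c\eta^5)v$ has
direction within $C\eta^6$ of $v$. As $\rho_M$ is Lipschitz, all such points
belong to $Q_1'$ when $\eta$ is small. This is (d) for $Q_1'$.

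\smallskip
\noindent\emph{Step 3: stretching.}
Let $K,L,P_i,Q_i$ be the images of the primed sets under
$x\mapsto Tx_1e_1+\hat x$. This map permutes the subspaces in $G_{n,m}$, and
on each of them it multiplies all volumes by one factor. So (a) and the
inequality between the volumes persist. Property (b) is unchanged, and (c)
follows from Step~2. Finally, the image of a ball centered in $e_1^\perp$
contains that ball, which preserves (d).
\end{proof}

\section{Needle directions}
\label{sec:needles}

Fix a log-concave measure $\mu$. Convexity and $V(0)=0$ imply that, for
$s\geq1$,
\begin{equation}\label{eq:nested}
 cB_2^n\subset W_1\subset W_s\subset sW_1\subset CsB_2^n,
\end{equation}
and that
\begin{equation}\label{eq:V-norm}
 V(x)\leq s\norm x_{W_s}\ \text{ for }x\in W_s,
 \qquad
 V(x)\geq s\norm x_{W_s}\ \text{ for }x\notin W_s.
\end{equation}

The idea of deducing inclusions from large dilates by a large deviation
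estimate appears in \cite{Zv08,LZ24}. The next lemma applies it to level sets
whose shape varies.

\begin{lemma}[Needles detect radial functions]\label{lem:needle}
If $K\preceq L$ and $e$ is a needle direction, then $\rho_K(e)\leq\rho_L(e)$.
\end{lemma}

\begin{proof}
Suppose that $\rho_L(e)<t<\rho_K(e)$. Choose $a,\delta>0$ with $a+\delta<1$
and $(a-\delta)t>\rho_L(e)$. With the notation of
Definition~\ref{def:needle}, put $D_j=W_{s_j}\cap H_j$ and $r_j=R_j/t$. The
sets $D_j/r_j$ converge to $[-te,te]$, which lies in the interior of $K$.
Hence $D_j\subset r_jK$ for large $j$, and \eqref{eq:V-norm} gives
\[
 \mu(H_j\setminus r_jK)
 \leq f(0)\abs{D_j}\int_1^\infty mu^{m-1}e^{-s_ju}\,du
 \leq C\abs{D_j}e^{-s_j}.
\]

Choose $x_j\in D_j$ with $x_j/r_j\to te$, and let $A_j=ax_j+\delta D_j$. The
sets $A_j/r_j$ converge to the segment $[(a-\delta)te,(a+\delta)te]$, which is
disjoint from $L$. Thus $A_j\subset H_j\setminus r_jL$ for large $j$. Also
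$A_j\subset(a+\delta)D_j$, so \eqref{eq:V-norm} gives
\[
 \mu(H_j\setminus r_jL)\geq f(0)\,\delta^m\abs{D_j}e^{-(a+\delta)s_j}.
\]
For large $j$ this exceeds the previous bound. Since $\mu(H_j)$ is finite, we
get $\mu(r_jK\cap H_j)>\mu(r_jL\cap H_j)$, contrary to $K\preceq L$.
\end{proof}

\begin{lemma}[A long transversal direction]\label{lem:transversal}
Suppose that $e$ is not a needle direction. Then there is $C_1$ with the
following property. If $s\geq C_1$, $H\in G_{n,m}$, and $\theta\in H$ is a
unit vector with $\abs{\theta-e}\leq1/C_1$, then there is a unit vector
$v\in H\cap e^\perp$ with
\[
 \norm v_{W_s}\leq C_1\norm\theta_{W_s}.
\]
\end{lemma}

\begin{proof}
Otherwise, for every $j\geq2$ there are $s_j\geq j$, $H_j\in G_{n,m}$ and a
unit vector $\theta_j\in H_j$ with $\abs{\theta_j-e}\leq1/j$, such that
\[
 \norm v_j\geq j\abs v\,\norm{\theta_j}_j
 \qquad\text{for all }v\in H_j\cap e^\perp.
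\]
Here $\norm\cdot_j$ is the norm of $W_{s_j}$. Let $R_j$ be the circumradius of
$D_j=W_{s_j}\cap H_j$, so that $R_j\norm{\theta_j}_j\geq1$. Every $x\in D_j$
can be written as $x=t\theta_j+v$, with $v\in H_j\cap e^\perp$ and
$\abs t\leq2R_j$. Then
\[
 j\abs v\,\norm{\theta_j}_j\leq\norm v_j
 \leq1+2R_j\norm{\theta_j}_j\leq3R_j\norm{\theta_j}_j.
\]
Thus $D_j/R_j$ lies within distance $3/j$ of the line $\R\theta_j$. It is
convex and symmetric and has circumradius one, so it converges to $[-e,e]$.
This makes $e$ a needle direction, a contradiction.
\end{proof}

\begin{proposition}[Examples]\label{prop:examples}
If the density of $\mu$ is a function of a norm or has compact support, there
are no needle directions. If it is invariant under sign changes of the
coordinates, then $(1,\dots,1)/\sqrt n$ is not a needle direction. There is a
log-concave measure for which every unit vector is a needle direction.
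\end{proposition}

\begin{proof}
Let $e$ be a needle direction. Then $W_{s_j}$ contains a point $R_j(e+o(1))$.
Since $m\geq2$, its inradius is $o(R_j)$. In the first two cases this is
impossible, because the ratio of the circumradius of $W_s$ to its inradius is
bounded for $s\geq1$. In the third case, if $e=(1,\dots,1)/\sqrt n$, the
images of that point under sign changes span a box with inradius at least
$cR_j$. This is again a contradiction.

For the last assertion, let $(\theta_j)_{j\geq1}$ be dense in $\Sph^{n-1}$,
and set
\[
 E_j=\conv\bigl((j-1)!\,B_2^n\cup\{\pm j!\,\theta_j\}\bigr).
\]
These bodies increase and exhaust $\R^n$. Define recursively
\[
 s_j=j+\max_{E_j}\sum_{i<j}V_i,
 \qquad
 V_j(x)=js_j\max\{\norm x_{E_j}-1,0\},
\]
and put $V=\sum_jV_j$. The sum is locally finite, so $V$ is finite, even and
convex. Also $V(0)=0$ and $V(x)\geq\abs x-1$. Hence a multiple of $e^{-V}$ is
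the density of a log-concave measure. The terms with index at least $j$ vanish
on $E_j$, while $V_j>s_j$ outside $(1+1/j)E_j$. Therefore
\[
 E_j\subset W_{s_j}\subset(1+1/j)E_j.
\]
Given $e$, pass to a subsequence with $\theta_j\to e$. Then
Definition~\ref{def:needle} is satisfied with $R_j=j!$ and any
$H_j\ni\theta_j$.
\end{proof}

\section{Second application: all even log-concave measures}
\label{sec:second}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:needle} shows that (iii) implies (ii), and (ii) clearly implies
(i). Once the equivalence is proved, the remaining assertions follow from
Proposition~\ref{prop:examples}.

Assume that (iii) fails. After a rotation, $e_1$ is not a needle direction.
Let $K,L$ be the bodies of Proposition~\ref{prop:pair}. We shall show that
$K\preceq L$ when $T$ is large. Since $\abs K>\abs L$,
Lemma~\ref{lem:shrinking} will then disprove (i). After a change of variables,
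we have to prove that
\begin{equation}\label{eq:goal}
 \int_{(K\setminus L)\cap H}e^{-V(rx)}\,dx
 \leq\int_{(L\setminus K)\cap H}e^{-V(rx)}\,dx
\end{equation}
for all $r>0$ and $H\in G_{n,m}$. Choose $r_0>0$ so that
\[
 V(x)\leq\log\lambda\qquad\text{whenever }\abs x\leq2C_0r_0/\gamma.
\]
Note that $r_0$ does not depend on $T$.

\smallskip
\noindent\emph{Case 1: $r\leq r_0$.}
Let $x\in Q_i$ and $x'\in P_j$, where $i\leq j$. By (b) and (c) of
Proposition~\ref{prop:pair}, the number $t=x_1/x_1'$ is well defined and
$\abs t\leq1-\gamma$. We can write
\[
 x=tx'+(1-\abs t)u,
 \qquad
 u=\frac{\hat x-t\hat x'}{1-\abs t},
 \qquad
 \abs u\leq\frac{2C_0}\gamma.
\]
Since $V$ is even, convex and nonnegative,
\[
 V(rx)\leq V(rx')+V(ru)\leq V(rx')+\log\lambda.
\]
Together with (a), this verifies the assumptions of
Proposition~\ref{prop:gluing} for $w(x)=e^{-V(rx)}$. So \eqref{eq:goal} holds.

\smallskip
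\noindent\emph{Case 2: $r\geq r_0$.}
Put
\[
 s=1+\inf\{V(rx):x\in(K\setminus L)\cap H\}.
\]
If $s=\infty$, the left-hand side of \eqref{eq:goal} vanishes. Otherwise
choose $x'\in(K\setminus L)\cap H$ with $rx'\in W_s$. By symmetry we may take
$x_1'>0$. Property (c) and \eqref{eq:nested} give
\begin{equation}\label{eq:s-large}
 s\geq crT\geq cr_0T.
\end{equation}
Thus $s\to\infty$ as $T\to\infty$, uniformly in $r\geq r_0$ and $H$. Since
$K\subset CTB_2^n$, we obtain
\begin{equation}\label{eq:outer}
 \int_{(K\setminus L)\cap H}e^{-V(rx)}\,dx\leq CT^me^{-s}\leq Cs^me^{-s}.
\end{equation}

By (c), the vector $\theta=x'/\abs{x'}$ satisfies $\abs{\theta-e_1}\leq C/T$
and $\norm\theta_{W_s}\leq C/(rT)$. For large $T$,
Lemma~\ref{lem:transversal} provides a unit vector $v\in H\cap e_1^\perp$ with
$\norm v_{W_s}\leq C/(rT)$. By \eqref{eq:s-large}, we also have
$s^{-7}\leq T^{-6}$ and $r\leq s$ for large $T$. According to (c) and (d), the
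set $L\setminus K$ contains a ball $B$ of radius $s^{-7}$ with center
$tv\in H$, where $\abs t\leq C_0$. For $x\in B$, the inclusions
\eqref{eq:nested} give
\[
 \norm{rx}_{W_s}\leq rC_0\norm v_{W_s}+Crs^{-7}
 \leq\frac CT+Cs^{-6}\leq\frac12.
\]
Hence $V(rx)\leq s/2$ on $B$, by \eqref{eq:V-norm}, and
\begin{equation}\label{eq:inner}
 \int_{(L\setminus K)\cap H}e^{-V(rx)}\,dx
 \geq\abs{B\cap H}\,e^{-s/2}\geq cs^{-7m}e^{-s/2}.
\end{equation}
The constants in \eqref{eq:s-large}, \eqref{eq:outer} and \eqref{eq:inner} do
not depend on $T$, $r$ or $H$. So one sufficiently large $T$ gives
\eqref{eq:goal} for all $r\geq r_0$ and all $H$. This completes the proof.
\end{proof}

\begin{remark}\label{rem:low}
The range $m\geq4$ cannot be enlarged. Suppose that there is a finite positive
measure $\nu$ on $G_{n,m}$ such that
\[
 \int_{\Sph^{n-1}}\rho_K^k\,u
 =\int_{G_{n,m}}\int_{\Sph^{n-1}\cap H}u\;d\nu(H)
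\]
for all continuous, and hence all bounded Borel, functions $u$. Following
\cite{Zv05}, take
$u(\theta)=\int_{\rho_K(\theta)}^{\rho_L(\theta)}t^{m-1}f(t\theta)\,dt$. Then
\[
 \mu(L)-\mu(K)\geq\int_{\Sph^{n-1}}\rho_K^k\,u
 =\int_{G_{n,m}}\bigl(\mu(L\cap H)-\mu(K\cap H)\bigr)\,d\nu(H).
\]
By \cite{Zh96}, such a measure $\nu$ exists for every convex body $K$ if and
only if the Busemann--Petty problem for volumes of $m$-dimensional sections
has an affirmative answer. That answer is trivially affirmative for $m=1$. It
is affirmative for $n\leq4$ by \cite{Ga94b,Zh99}, and for $m=2,3$ and all $n$
by the recent preprint of Lin, Liu and Xiong \cite{LLX26}. Thus, for $m\leq3$,
statement (i) of Theorem~\ref{thm:main} holds for every $\mu$, and only the
dilate $r=1$ is needed. Nothing else in this paper depends on \cite{LLX26}.
\end{remark}

\end{document}
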